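\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\td}{\tilde d}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Exotic splitting of 2-links by integer homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit links of two $2$-spheres in $S^4$ that are split topologically, but not smoothly, by integer homology spheres which do embed smoothly in $S^4$. More precisely, we construct links $L_k$ and homology spheres $Y_\ell$ such that $Y_\ell$ splits $L_k$ topologically exactly when $\ell\ge k$, and smoothly exactly when $\ell=k$. The smooth obstruction survives any number of blow-ups. In contrast, we prove that every link that is topologically split by a homology sphere is smoothly split by a (possibly different) homology sphere after finitely many blow-ups.
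\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{link} is a smoothly embedded pair of disjoint $2$-spheres in $S^4$, and a \emph{homology sphere} is a closed $3$-manifold with the integer homology of $S^3$. A closed connected $3$-manifold $Y$ \emph{splits} a link \emph{smoothly} (resp.\ \emph{topologically}) if some smooth (resp.\ locally flat) copy of $Y$ separates the two components.

Answering a question of Kronheimer, Golla and Marengon found links that are split by a homology sphere but not by $S^3$ \cite{GM}. To a knot $K\subset S^3$ with double branched cover $\Sigma_2(K)$ they associate a link $L_K$, which is smoothly split by
\[
Y_K=\Sigma_2(K)\,\#\,{-\Sigma_2(K)},
\]
and whose double branched cover is a mapping torus with fibre $Y_K$ \cite[Proposition 2.2]{GM}. If $\det K=1$, then $Y_K$ is a homology sphere.

They left open whether splitting can be \emph{exotic}, in two forms. Can a link be split by $S^3$, or by some homology sphere, topologically but not smoothly \cite[Question 1.4]{GM}? Given a homology sphere $Y$, is there a link that $Y$ splits topologically but not smoothly \cite[Question 1.5]{GM}?

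The second question has a cheap answer when $Y$ has no smooth embedding in $S^4$, because by Freedman's work every homology sphere splits the unlink topologically. Its real content concerns homology spheres that embed smoothly. Our first theorem answers it positively for infinitely many of these, and shows that \emph{every} link $L_K$ with $K$ non-trivial and $\det K=1$ is exotically split.

\begin{theorem}\label{t:main}
Let $K_0\subset S^3$ be any non-trivial knot of determinant $1$. There are knots $K_1,K_2,\dots$ of determinant $1$ such that the links $L_\ell=L_{K_\ell}$ and the homology spheres $Y_\ell=Y_{K_\ell}$ satisfy, for all $k,\ell\ge0$:
\begin{enumerate}
\item[(a)] $L_k$ is topologically split by $Y_\ell$ if and only if $\ell\ge k$;
\item[(b)] $L_k$ is smoothly split by $Y_\ell$ if and only if $\ell=k$;
\item[(c)] statement \textup{(b)} remains true in $\#_N\CPb$ and in $\#_N\CP$, for every $N$.
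\end{enumerate}
\end{theorem}

In (c), and below, a link is viewed in $\#_N\CPb$ or $\#_N\CP$ by taking the connected sums in its complement. We call a connected sum with $\CPb$ a \emph{blow-up}.

Our second theorem concerns the first question, and applies to all links. It shows that the phenomenon in Theorem \ref{t:main}(c) always disappears once the splitting manifold is allowed to change.

\begin{theorem}\label{t:blowup}
Let $L$ be a link that is topologically split by a closed connected $3$-manifold $H$. For some $N$, the link $L$ is smoothly split in $\#_N\CPb$ by a $3$-manifold $Y$ that admits an epimorphism $\pi_1(Y)\to\pi_1(H)$ with perfect kernel. In particular, if $H$ is a homology sphere, then so is $Y$. The same statement holds with $\CP$ in place of $\CPb$.
\end{theorem}

Thus an obstruction that is insensitive to blow-ups of one sign cannot show that a link is split by some homology sphere topologically but by none smoothly. Theorem \ref{t:main}(c) shows that in Theorem \ref{t:blowup} one cannot ask for $Y=H$, even when $H$ embeds smoothly in $S^4$.

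Earlier work on splitting spheres, by Hughes, Kim, and Miller \cite{HKM} and by Tatsuoka \cite{Tat}, concerns their non-uniqueness. For Seifert hypersurfaces of $2$-knots, a difference between the two categories was found by Taniguchi \cite{Tan}. The smooth obstruction of \cite{GM} uses the reduced Heegaard Floer homology of the splitting manifold. We use instead the twisted correction terms of Behrens and Golla \cite{BG}, applied to non-abelian covers of the splitting manifold. A counting argument controls these covers, even though we do not know how the manifold is embedded.

Several ingredients have precedents. Levine and Ruberman studied twisted correction terms of cross-sections of $4$-manifolds \cite{LR}. Correction terms of branched covers of Whitehead doubles appear in \cite{MO}, and lifts of Bing doubles in \cite{CLR}. The proof of Theorem \ref{t:blowup} combines Siebenmann's handle trading \cite{Sieb} with the handle-sliding argument of Freedman and Taylor \cite{FT}. The blow-ups are what allows the former to run in dimension $4$.

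We do not settle \cite[Question 1.4]{GM} in $S^4$ itself, and we do not answer \cite[Question 1.5]{GM} for every $Y$. In particular, the case $Y=S^3$ remains open. The version for homology spheres is now equivalent to the following.

\begin{question}
When $H$ is a homology sphere, can one always take $N=0$ in Theorem \ref{t:blowup}, asking only that $Y$ be a homology sphere?
\end{question}

\subsection*{Organisation}
Section \ref{sec:construction} describes the operation that produces $K_{\ell}$ from $K_{\ell-1}$. Section \ref{sec:top} treats locally flat splittings. Section \ref{sec:smooth} gives the smooth obstruction and completes the proof of Theorem \ref{t:main}. Section \ref{sec:blowup} proves Theorem \ref{t:blowup} and is independent of the other sections. The facts we need about correction terms are collected in Appendix \ref{app}.

\section{The construction}\label{sec:construction}

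Fix a non-trivial finite group $Q$, of order $e$. For $n\ge1$, let $T_n$ be the positive torus knot $T(2,2ne+1)$.

Let $V$ be the exterior of an unknot $U\subset S^3$, and let $c^0\cup\alpha\subset V$ be the Bing double of the core of $V$. Thus $c^0\cup\alpha\cup U$ is the Borromean link, and $\alpha$ bounds a disc in $V$ that meets $c^0$ twice. Tie the two strands of $c^0$ that cross this disc into the knot $T_n$, with framing $0$, and call the result $c\subset V$. By the symmetry of the Borromean link, $c\cup U$ is the untwisted Bing double of $T_n$.

\begin{lemma}\label{l:pattern}
The knot $c$ has the following properties.
\begin{enumerate}
\item[(i)] It is unknotted in $S^3$ and bounds a genus-$1$ surface in $V$. The result of $+1$-surgery on $V$ along $c$ is the exterior $E_J$ of an untwisted Whitehead double $J$ of $T_n$.
\item[(ii)] For $m\ge2$, the preimage of $c$ in the $m$-fold cover of $V$ consists of $m$ knots with pairwise linking number $0$. Each of them lies in a ball and has the knot type $T_n\#T_n$.
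\item[(iii)] Every homomorphism $\pi_1(E_J)\to Q$ has abelian image.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) lists standard properties of Bing doubles. The surface is obtained by tubing along $U$ a disc bounded by $c$.

For (ii), compare \cite{CLR}. The link $c^0\cup\alpha$ lifts to a cyclic chain $c_1,\alpha_1,\dots,c_m,\alpha_m$, in which the $c_i$ bound disjoint discs. The disc bounded by $\alpha_i$ meets $c_i$ once and $c_{i+1}$ once. Tying in $T_n$ therefore adds to each $c_i$ two local knots, namely $T_n$ and its reverse, and does not change linking numbers. Finally, $T_n$ is reversible.

For (iii), the group of $T_n$ is $\langle x,y\mid x^2=y^{2ne+1}\rangle$. In $Q$ this relation reads $y=x^2$, so every homomorphism from this group to $Q$ has cyclic image. Hence every homomorphism $\pi_1(E_J)\to Q$ kills the commutator subgroup of the group of the companion. It therefore factors through the group of the untwisted Whitehead double of the unknot, which is $\Z$.
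\end{proof}

Now let $K$ be a knot of determinant $1$, write $A=\Sigma_2(K)$, and suppose that we are given an epimorphism $\phi\colon\pi_1(A)\to Q$. Take a loop in $A$ that misses the branch set and has non-trivial image in $Q$, and project it to $S^3\setminus K$. After a homotopy in $S^3\setminus K$, the projection is a knot $\eta_0$ that is unknotted in $S^3$. It lifts to two knots $\eta,\eta'\subset A$, with $\phi(\eta)\ne1$.

Identify a tubular neighbourhood of $\eta_0$ with $V$, using the $0$-framing, and do $+1$-surgery along $c$. By Lemma \ref{l:pattern}(i) the ambient manifold is still $S^3$, and $K$ becomes a new knot $K'=K'(n)$. Its double branched cover $A'$ is obtained from $A$ by $+1$-surgery along the two lifts of $c$. Equivalently, we replace neighbourhoods of $\eta$ and $\eta'$ by copies of $E_J$. In particular $A'$ is a homology sphere, so $\det K'=1$.

Abelianising the groups of the two copies of $E_J$ gives an epimorphism $f\colon\pi_1(A')\to\pi_1(A)$. We put $\phi'=\phi\circ f$.

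\begin{proposition}\label{p:group}
The epimorphism $f$ is not injective, and it induces a bijection
\[
\Hom(\pi_1(A),Q)\longrightarrow\Hom(\pi_1(A'),Q).
\]
\end{proposition}

\begin{proof}
The second statement follows from Lemma \ref{l:pattern}(iii).

For the first, note that $\eta$ is not null-homotopic, and neither is its image $\eta'$ under the covering involution. A compressing disc for the boundary of the exterior of $\eta\cup\eta'$ would be bounded by a longitude, because $A$ is a homology sphere. So this boundary is incompressible. The knot $J$ is non-trivial, so $\partial E_J$ is incompressible as well, and $\pi_1(E_J)$ injects into $\pi_1(A')$. Its commutator subgroup is non-trivial and lies in the kernel of $f$.
\end{proof}

\section{Locally flat splittings}\label{sec:top}

Let $Z$ be a closed connected oriented $3$-manifold. A \emph{cross-section} of $\R\times Z$, or of a blow-up of $\R\times Z$ at a discrete set, is a closed connected locally flat hypersurface that separates the two ends. A cross-section maps to $Z$ with degree $\pm1$, and therefore surjects on fundamental groups.

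The next lemma is \cite[Lemma 2.3]{GM}. We repeat its proof in order to allow blow-ups.

\begin{lemma}\label{l:lift}
Suppose that $\det K=1$ and that a homology sphere $Y$ splits $L_K$ smoothly (resp.\ topologically) in $\#_N\CPb$, where $N\ge0$. Then $Y$ is a smooth (resp.\ locally flat) cross-section of $\R\times Y_K$ blown up at a discrete set. The same holds with $\CP$ in place of $\CPb$.
\end{lemma}

\begin{proof}
The double cover branched over $L_K$ is a blow-up of a mapping torus with fibre $Y_K$, and its first homology is $\Z$. Since $H_1(Y)=0$, the hypersurface $Y$ lifts to it.

Take an arc that joins the two components of $L_K$ and crosses $Y$ once. Its preimage is a loop that meets each lift of $Y$ once, so each lift is dual to a generator of $H^1$. Lifting once more, to the infinite cyclic cover, we obtain a cross-section.
\end{proof}

\begin{proposition}\label{p:top}
With the notation of Section \ref{sec:construction}, $Y_{K'}$ is a locally flat cross-section of $\R\times Y_K$.
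\end{proposition}

\begin{proof}
The knot $J$ has Alexander polynomial $1$. Hence it bounds a locally flat disc in $B^4$ whose complement has fundamental group $\Z$ \cite[Theorem 11.7B]{FQ}. The double of this disc is a $2$-knot with group $\Z$, so it is topologically unknotted \cite[Theorem 11.7A]{FQ}.

The exterior of the double is thus homeomorphic to $S^1\times B^3$, and the equatorial $3$-sphere meets it in a separating copy of $E_J$. The boundary of this copy is the product of $S^1$ with the equator of $\partial B^3$. Identifying $S^1\times B^3$ with $[-1,1]\times V$, we obtain a locally flat embedding
\[
E_J\subset[-1,1]\times V,\qquad \partial E_J=\{0\}\times\partial V,
\]
which respects meridians and longitudes and separates $\{-1\}\times V$ from $\{1\}\times V$.

The manifold $Y_{K'}$ is obtained from $Y_K$ by replacing four disjoint copies of $V$, two in each summand, by copies of $E_J$. Modify $\{0\}\times Y_K\subset\R\times Y_K$ over each of them, using the embedding above.
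\end{proof}

\section{The smooth obstruction}\label{sec:smooth}

We write $\td(M,\mathfrak t)$ for the shifted twisted correction term of a closed $3$-manifold $M$ with a torsion spin$^c$ structure $\mathfrak t$; see Appendix \ref{app}. We denote by $\td_{\min}(M)$ and $\td_{\max}(M)$ its extreme values as $\mathfrak t$ ranges over the finitely many torsion spin$^c$ structures.

\begin{lemma}\label{l:lower}
Let $M$ be a smooth cross-section of $\R\times Z$ blown up at a discrete set, oriented as the boundary of the region on its left. Then $\td_{\min}(Z)\le\td_{\max}(M)$.
\end{lemma}

\begin{proof}
Choose a compact piece $X=([a,b]\times Z)\#r\CPb$ that contains $M$ in its interior. Let $W\subset X$ be the cobordism from $\{a\}\times Z$ to $M$. It is negative semidefinite, and $H_1(Z;\Q)\to H_1(W;\Q)$ is injective, because both statements hold for $X$.

Let $E_1,\dots,E_r$ be the exceptional classes. For $\epsilon\in\{\pm1\}^r$, choose a spin$^c$ structure $\mathfrak s_\epsilon$ on $X$ whose first Chern class is dual to $\sum\epsilon_iE_i$. Its restriction to $Z$ is torsion. So is its restriction to $M$, because classes in $H_2(M)$ have square zero in $X$ and are therefore orthogonal to every $E_i$.

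Modulo its radical, $H_2(X;\Q)$ is the negative definite space with basis $E_1,\dots,E_r$. The image of $H_2(W;\Q)$ in this space has dimension $b_2^-(W)$, and $c_1(\mathfrak s_\epsilon|_W)^2$ is the square of the orthogonal projection of $\sum\epsilon_iE_i$ to that image. The average of these squares over all $\epsilon$ is $-b_2^-(W)$. So for some $\epsilon$ we have $c_1(\mathfrak s_\epsilon|_W)^2+b_2^-(W)\ge0$, and the lemma follows from \eqref{e:BG}.
\end{proof}

We now return to the construction of Section \ref{sec:construction}. Define $\psi\colon\pi_1(Y_{K'})\to Q$ to be $\phi'$ on the summand $A'$ and trivial on the summand $-A'$. Let $\widehat Y_{K'}$ be the corresponding regular cover.

\begin{proposition}\label{p:upper}
There is a constant $C$, independent of $n$, such that
\[
\td_{\max}\big(\widehat Y_{K'(n)}\big)\le C-2ne .
\]
\end{proposition}

\begin{proof}
Let $\widehat A$ and $\widehat A'$ be the covers of $A$ and $A'$ given by $\phi$ and $\phi'$. Then $\widehat Y_{K'}$ is the connected sum of $\widehat A'$ with $e$ copies of $-A'$, so by additivity
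\begin{equation}\label{e:sum}
\td_{\max}(\widehat Y_{K'})=\td_{\max}(\widehat A')-e\,d(A').
\end{equation}

We first bound $\td_{\max}(\widehat A')$ from above. The manifold $\widehat A'$ is obtained from $\widehat A$ by surgery on all the lifts of $c$. These lie in cyclic covers of $V$, in which they are null-homologous and pairwise unlinked. It follows that all the lifted framings are $+1$.

Since $\phi(\eta)\neq1$, Lemma \ref{l:pattern}(ii) shows that one of the lifts is a copy of $T_n\#T_n$ lying in a ball. Surgery on this component alone gives $\widehat A\#S^3_{+1}(T_n\#T_n)$. Turn around the trace of the surgeries on the other $s$ components. This gives a cobordism
\[
\widehat A'\longrightarrow\widehat A\,\#\,S^3_{+1}(T_n\#T_n),
\]
whose intersection form is $\langle-1\rangle^s$ modulo its radical, and for which both boundary inclusions are isomorphisms on $H_1$. Every torsion spin$^c$ structure on $\widehat A'$ extends over it with $c_1^2=-s$ and with torsion restriction to the other end. By \eqref{e:BG} and \eqref{e:alt},
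\begin{equation}\label{e:cover}
\td_{\max}(\widehat A')\le\td_{\max}(\widehat A)-2ne.
\end{equation}

Next we bound $d(A')$ from below. Let $M'$ be the result of $+1$-surgery on a knot that bounds a genus-$1$ surface in a homology sphere $M$. The second homology of the trace is generated by a torus $F$ of square $+1$. Remove a tubular neighbourhood $\nu F$, together with a neighbourhood of an arc joining it to $M'$. What is left is a cobordism from $M$ to $M'\#B$, where $B=-\partial\nu F$ is a fixed circle bundle over the torus.

This cobordism has zero intersection form. Any spin$^c$ structure on the trace restricts to a torsion one on it, since its first Chern class is dual to a multiple of $F$. By \eqref{e:BG}, we get $d(M)\le d(M')+\td_{\max}(B)$.

By Lemma \ref{l:pattern}(i), $A'$ is obtained from $A$ by two surgeries of this kind. Hence
\begin{equation}\label{e:base}
d(A')\ge d(A)-2\,\td_{\max}(B).
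\end{equation}
The proposition follows from \eqref{e:sum}, \eqref{e:cover}, and \eqref{e:base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $K_0$ is non-trivial, $\Sigma_2(K_0)$ is not $S^3$ \cite{Wald}. By geometrisation and \cite{Hem}, its fundamental group is non-trivial and residually finite. So there is an epimorphism $\phi_0$ from this group to a non-trivial finite group $Q$, which we fix once and for all.

We define $(K_\ell,\phi_\ell)$ inductively, by applying the construction of Section \ref{sec:construction} to $(K_{\ell-1},\phi_{\ell-1})$. Let $\psi_\ell\colon\pi_1(Y_\ell)\to Q$ and $\widehat Y_\ell$ be the epimorphism and the cover defined before Proposition \ref{p:upper}. The manifolds $Y_0,\dots,Y_{\ell-1}$ have only finitely many connected regular covers with group $Q$. By Proposition \ref{p:upper}, we can choose the parameter $n$ at the $\ell$-th step so large that
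\begin{equation}\label{e:choice}
\td_{\max}(\widehat Y_\ell)<\td_{\min}(\widehat Z)\quad\text{for each such cover }\widehat Z.
\end{equation}
By Proposition \ref{p:group}, the number $|\Hom(\pi_1(Y_\ell),Q)|$ does not depend on $\ell$.

\emph{The case $\ell=k$.} Here $Y_k$ splits $L_k$ smoothly, by \cite[Proposition 2.2]{GM}. It continues to do so after connected sums performed away from $Y_k$.

\emph{The case $\ell<k$.} Suppose that $Y_\ell$ splits $L_k$ in either category, in any of the ambient manifolds in the statement. Lemma \ref{l:lift} gives an epimorphism $\pi_1(Y_\ell)\to\pi_1(Y_k)$, and Proposition \ref{p:group} gives a non-injective epimorphism $\pi_1(Y_k)\to\pi_1(Y_\ell)$. This is impossible, because $\pi_1(Y_\ell)$ is finitely generated and residually finite, hence Hopfian.

\emph{The case $\ell>k$.} Apply Proposition \ref{p:top} repeatedly, each time inside a bicollar of the previous hypersurface. We find that $Y_\ell$ is a locally flat cross-section of a bicollar of $Y_k$ in $S^4\setminus L_k$. So $Y_\ell$ splits $L_k$ topologically.

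Suppose that $Y_\ell$ splits $L_k$ smoothly in $\#_N\CPb$, for some $N\ge0$. By Lemma \ref{l:lift}, it is a smooth cross-section of a blow-up of $\R\times Y_k$. Since $Y_\ell$ has an orientation-reversing diffeomorphism, we may assume that it is oriented as the boundary of the region on its left.

The resulting epimorphism $g\colon\pi_1(Y_\ell)\to\pi_1(Y_k)$ induces an injection
\[
\Hom(\pi_1(Y_k),Q)\longrightarrow\Hom(\pi_1(Y_\ell),Q)
\]
between finite sets of the same size. This map is therefore a bijection, and $\psi_\ell=\chi\circ g$ for some epimorphism $\chi\colon\pi_1(Y_k)\to Q$.

Let $\widehat Z$ be the cover of $Y_k$ given by $\chi$. Then $\widehat Y_\ell$ is a smooth cross-section of a blow-up of $\R\times\widehat Z$. By Lemma \ref{l:lower}, $\td_{\min}(\widehat Z)\le\td_{\max}(\widehat Y_\ell)$, which contradicts \eqref{e:choice}.

Finally, reflection in the factor $\R$ turns connected sums of $\R\times Y_k$ with $\CP$ into connected sums with $\CPb$. So the same argument applies in $\#_N\CP$.
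\end{proof}

\section{Smoothing a splitting after blowing up}\label{sec:blowup}

Theorem \ref{t:blowup} will follow from a statement about arbitrary smooth structures on $\R\times H$.

\begin{proposition}\label{p:approx}
Let $H$ be a closed connected oriented $3$-manifold, with fundamental group $\pi$. Let $X$ be $\R\times H$ with any smooth structure. Some blow-up of $X$ at finitely many points contains a smooth cross-section $Y$ such that $\pi_1(Y)\to\pi$ is surjective with perfect kernel.
\end{proposition}

Write $H_0=\{0\}\times H$; it need not be a smooth submanifold of $X$. The first step is to enclose $H_0$ in a compact smooth region with the correct fundamental group. This is the only place where blow-ups are used.

\begin{lemma}\label{l:trade}
After blowing up finitely many points to the right of $H_0$, there is a smooth cross-section $V_+$ to the right of $H_0$ with the following properties. The map $\pi_1(V_+)\to\pi$ is surjective, and the region $R^+$ between $H_0$ and $V_+$ satisfies $\pi_1(R^+)\cong\pi$ via the inclusion.
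\end{lemma}

\begin{proof}
Take a regular level set, to the right of $H_0$, of a smooth approximation to the projection $X\to\R$. Some component $\Sigma$ of it is homologically non-trivial, hence a cross-section. Let $R$ be the region between $H_0$ and $\Sigma$, and let $O$ be the region to the right of $\Sigma$. Both have finitely generated fundamental group, since $R$ is compact and $O$ deformation retracts onto a compact manifold.

Choose finitely many disjoint arcs in $O$, with endpoints on $\Sigma$, that represent generators of $\pi_1(O)$. Transfer their neighbourhoods from $O$ to $R$. Deleting arcs does not change the fundamental group of a $4$-manifold, so $\pi_1(\Sigma)\to\pi_1(O)$ becomes surjective. Now do the same with arcs in $R$. This adds the same free generators to $\pi_1(\Sigma)$ and to $\pi_1(O)$, so afterwards $\pi_1(\Sigma)$ surjects onto both $\pi_1(R)$ and $\pi_1(O)$.

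By van Kampen's theorem, the kernel of $\pi_1(R)\to\pi_1(R\cup O)=\pi$ is then the image of the kernel of $\pi_1(\Sigma)\to\pi_1(O)$. Since $\pi$ is finitely presented, it is normally generated by finitely many disjoint knots in $\Sigma$, each null-homotopic in $O$.

These knots bound generically immersed discs in $O$. Blow up all the double points, so that the discs become embedded and disjoint, and transfer their tubular neighbourhoods to $R$. This attaches $2$-handles to $R$ that kill the kernel. Call the new region $R^+$ and its right boundary $V_+$. The exterior of the knots in $\Sigma$ is contained in $V_+$, and its fundamental group surjects onto $\pi_1(\Sigma)$. Hence $\pi_1(V_+)\to\pi$ is surjective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx}]
Apply Lemma \ref{l:trade} on both sides of $H_0$. We obtain a compact smooth cobordism $R=R^-\cup_{H_0}R^+$ from $V_-$ to $V_+$. The manifolds $R$, $R^-$, and $R^+$ have fundamental group $\pi$, and $\pi_1(V_\pm)\to\pi$ is surjective. We will find $Y$ as a level set of a handle decomposition of $R$, chosen so that the part below $Y$ has the same homology as the topological manifold $R^-$. Unless otherwise stated, homology has coefficients in $\Lambda=\Z[\pi]$.

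\emph{Step 1: the relative homology.} Both boundary components of $R^-$ are $\pi_1$-surjective, and likewise for $R^+$. By Poincar\'e duality, the pairs $(R^-,V_-)$ and $(R^+,H_0)$ have vanishing homology and cohomology outside degree $2$, with any coefficients. Compact manifolds have finite homotopy type, so the modules
\[
P^-=H_2(R^-,V_-),\qquad P^+=H_2(R^+,H_0)
\]
are finitely generated and stably free \cite[Lemma 2.3]{Wall}. The homology of $(R,V_-)$ is also concentrated in degree $2$, where there is an exact sequence
\[
0\to P^-\to H_2(R,V_-)\to P^+\to0.
\]

\emph{Step 2: sliding handles.} Choose a handle decomposition of $R$ relative to $V_-$ with only $1$-, $2$-, and $3$-handles, and let $C_3\to C_2\to C_1$ be its chain complex. By Step 1, the second map is surjective, the first is injective, and the homology in the middle is projective. Hence we can write
\[
C_2=F'\oplus F'',\qquad F'\cong C_1\oplus P^-,\qquad F''\cong P^+\oplus C_3 .
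\]
Here $F'\to C_1$ is surjective, and its kernel maps isomorphically onto $P^-\subset H_2(R,V_-)$.

A cancelling pair of $1$- and $2$-handles adds a free summand to $F'$, and a cancelling pair of $2$- and $3$-handles adds one to $F''$. So we may assume that $F'$ and $F''$ are free. Choose bases for them, and let $G\in GL_r(\Lambda)$ be the matrix that carries the handle basis of $C_2$ to their union.

Add $r$ more cancelling pairs of $2$- and $3$-handles. Assign the new summand to $F''$, with the basis given by $G^{-1}$. The change of basis is now $\operatorname{diag}(G,G^{-1})$, which is a product of elementary matrices, so it is realised by handle slides. We may thus assume that $F'$ is spanned by a subset of the $2$-handles.

Let $R'$ be the union of a collar of $V_-$, all the $1$-handles, and this subset of the $2$-handles. Let $Y$ be its upper boundary, which is a smooth cross-section. By construction, $H_*(R',V_-)$ is concentrated in degree $2$ and maps isomorphically onto $P^-$. Turning $R'$ upside down shows that $\pi_1(Y)\to\pi_1(R')$ is surjective, and hence so is $\pi_1(Y)\to\pi$.

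\emph{Step 3: the kernel is perfect.} We must show that $H_1(Y)=0$. The boundary map $P^-\to H_1(V_-)$ is surjective, because $H_1(R^-)=0$. The exact sequence of the pair $(R',V_-)$ then gives $H_1(R')=0$. It remains to prove that
\begin{equation}\label{e:pairing}
H_2(R')\longrightarrow H_2(R',Y)\cong H^2(R',V_-)\cong\Hom_\Lambda(P^-,\Lambda)
\end{equation}
is surjective. This map sends a class to its intersection pairing with $P^-$, which can be computed in $R$. Its image therefore depends only on the image of $H_2(R')$ in $H_2(R)$.

By the exact sequences of the pairs $(R',V_-)$ and $(R^-,V_-)$, the modules $H_2(R')$ and $H_2(R^-)$ have the same image in $H_2(R)$. This image is the preimage of $P^-$ under $H_2(R)\to H_2(R,V_-)$. So \eqref{e:pairing} has the same image as the analogous map
\[
H_2(R^-)\longrightarrow H_2(R^-,H_0)\cong\Hom_\Lambda(P^-,\Lambda).
\]
This last map is surjective, because $H_1(H_0)$ is the first homology of the universal cover of $H$, and so vanishes.
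\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blowup}]
A locally flat copy of $H$ that splits $L$ has an open bicollar $X\subset S^4\setminus L$, which inherits a smooth structure from $S^4$. Let $Y$ be the cross-section given by Proposition \ref{p:approx}. It separates the two ends of the blown-up bicollar, so it separates the components of $L$.

An epimorphism with perfect kernel induces an isomorphism on abelianisations, so $H_1(Y;\Z)\cong H_1(H;\Z)$. The statement for $\CP$ follows by reversing the orientation of $S^4$.
\end{proof}

\appendix

\section{Twisted correction terms}\label{app}

Let $M$ be a closed connected oriented $3$-manifold, with a torsion spin$^c$ structure $\mathfrak t$. Using Heegaard Floer homology with fully twisted coefficients, Behrens and Golla \cite{BG} define a rational number $\underline d(M,\mathfrak t)$. As in \cite{LR}, we use the shifted version
\[
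\td(M,\mathfrak t)=\underline d(M,\mathfrak t)+\tfrac12b_1(M).
\]
It is additive under connected sums \cite[Section 3]{BG}. For a homology sphere it is the correction term $d(M)$ of Ozsv\'ath and Szab\'o \cite{OSd}, which satisfies $d(-M)=-d(M)$.

Let $W$ be a smooth negative semidefinite cobordism from $M$ to $M'$, such that $H_1(M;\Q)\to H_1(W;\Q)$ is injective. Let $\mathfrak s$ be a spin$^c$ structure on $W$ whose restrictions $\mathfrak t$ and $\mathfrak t'$ to the two ends are torsion. By \cite[Theorem 4.1]{BG},
\begin{equation}\label{e:BG}
c_1(\mathfrak s)^2+b_2^-(W)\le4\,\td(M',\mathfrak t')-4\,\td(M,\mathfrak t).
\end{equation}

Finally, for an alternating knot $T$ with signature $\sigma$, we have $d(S^3_{+1}(T))=2\min\{0,-\lceil-\sigma/4\rceil\}$ \cite[Corollary 1.5]{OSalt}. The knot $T_n\#T_n$ is alternating and has signature $-4ne$, so
\begin{equation}\label{e:alt}
d\big(S^3_{+1}(T_n\#T_n)\big)=-2ne.
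\end{equation}

\end{document}
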